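\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dif}{\mathrm d_h}
\newcommand{\step}[1]{\par\bigskip\textbf{#1}\par\nopagebreak\medskip}

\begin{document}
\title{On 2D Viscoelasticity with Large Rotation\\ and Large Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical solutions of two-dimensional Hookean incompressible viscoelasticity are shown to be global for data of arbitrary size in the critical space $B^0_{2,1}\times B^1_{2,1}$, provided they are sufficiently small in $B^{-1}_{\infty,\infty}\times B^0_{\infty,\infty}$. The energy, the rotation and the strain may all be large. We also determine when a small strain stays small. If its critical norm is $\kappa$, the threshold is $\exp(-C\sqrt\kappa)$, which is optimal up to the value of $C$.
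\end{abstract}

\section{Introduction}

A viscoelastic fluid dissipates energy as a liquid does and stores it as a solid does. An incompressible planar motion is given by an area preserving flow map $x=\eta(t,y)$, where $y$ is the material coordinate. The velocity and the deformation tensor are defined by
$$u(t,\eta(t,y))=\eta_t(t,y),\qquad F(t,\eta(t,y))=\nabla_y\eta(t,y).$$
For the Hookean energy $\frac12|F|^2$ they solve
\begin{equation}\label{sys}
\begin{cases}
\nabla\cdot u=0,\\
u_t+u\cdot\nabla u+\nabla P=\mu\Delta u+\nabla\cdot(FF^T),\\
F_t+u\cdot\nabla F=\nabla u\,F.
\end{cases}
\end{equation}
Global classical solutions for small $H^2$ perturbations of $(0,I)$ were obtained by Lin, Liu and Zhang \cite{LLZ}, Lei and Zhou \cite{LZ}, Chen and Zhang \cite{CZ}, and Lei, Liu and Zhou \cite{LeLZ}. Qian \cite{Q} and Zhang and Fang \cite{ZF} treated small data in critical Besov spaces. Some large velocities are allowed in \cite{FZZ,JJ}. Hu and Lin \cite{HL} studied weak solutions with $F_0-I$ small in $L^\infty$; see Remark \ref{remHL}. The most recent result we know is that of Wang, Xin, Yang and Yuan \cite{WXYY}. In 2D it gives a global classical solution if $u_0$ is bounded in $\dot H^\alpha$ for some $0<\alpha\le1$ and small in $L^2$, and $F_0-I$ is small in $L^2\cap\dot B^{2/p}_{p,1}$ for some $2<p<\infty$.

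The polar decomposition $F=(I+V)R$ separates the symmetric strain $V$ from the rotation $R$, whose angle we call $\theta$. It goes back to John \cite{John} that a uniformly small strain controls the rotation in $BMO$ but not pointwise. Lei \cite{Lei} proved global existence when $u_0,V_0$ are small in $H^2$ and $\nabla\theta_0$ is small in $H^1$, and later dropped the condition on $\nabla\theta_0$ \cite{Lei2}. The hypotheses of \cite{Lei}, however, force $F_0$ to be $H^2$-close to a constant rotation (Remark \ref{remLei}). As far as we know, all existing stability theorems for \eqref{sys} require $F_0$ to be uniformly close to a constant matrix.

Our purpose is to remove this restriction. The starting point is that a short wave superposed on an arbitrary affine deformation $b$, when measured in the material frame, is damped at the scalar rate
\begin{equation}\label{mb}
m_b(\xi)=\frac{|\xi|^2}{|b^{-T}\xi|^2}>0 .
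\end{equation}
Therefore the dyadic pieces of $F^{-1}\nabla_yF$ do not grow, however large $F$ is, and they control $F$ through a product formula. The dependence of $m_b$ on the direction of $\xi$ is also responsible for the growth of small strains.

Several tools are borrowed. The effective velocity below is a variant of the auxiliary functions of \cite{Lei} and of the effective fluxes of \cite{HL,FeZZ,WXYY}. The blockwise energy functional follows Danchin \cite{D}, and material coordinates were used for large velocities in \cite{JJ}. Loss of $L^\infty$ bounds through multipliers of order zero is the mechanism of Elgindi and Masmoudi \cite{EM}. Superpositions of many scales appear in the ill-posedness results \cite{BL,CNY}.

Section 2 states the results and section 3 collects the structural lemmas. The three theorems are proved in sections 4, 5 and 6.

\section{Setting and Main Results}

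We work on $\mathbb R^2$ and take $\mu=1$, which is achieved by passing to $(u,F)(\mu t,\mu x)$. The data are called \emph{admissible} if $u_0,F_0-I\in H^2$ and
\begin{equation}\label{con}
\nabla\cdot u_0=0,\qquad \det F_0=1,\qquad \nabla\cdot F_0^T=0 .
\end{equation}
Then $F_0^{-1}$ is the gradient of a diffeomorphism, whose inverse we take as $\eta(0,\cdot)$. We write
$$E=F-I,\qquad G=F^{-1}=I+E^*,\qquad \sigma=FF^T-I,$$
where $E^*$ is the adjugate of $E$, and $\|\cdot\|$ denotes the $L^2$ norm.

By \cite{LLZ,LeLZ}, admissible data give a unique maximal solution with $(u,E)\in C([0,T^*);H^2)$ and $\nabla u\in L^2_{loc}([0,T^*);H^2)$. It preserves \eqref{con}, its $H^2$ norm is unbounded if $T^*<\infty$, and
\begin{equation}\label{en}
\|u(t)\|^2+\|E(t)\|^2+2\int_0^t\|\nabla u\|^2dt'=\|u_0\|^2+\|E_0\|^2=:\cE^2 .
\end{equation}
The usual commutator estimates give
$$\frac d{dt}\|(u,E)\|_{H^2}^2\le C(\|\nabla u\|_{L^\infty}+\|F\|_{L^\infty}^2)\|(u,E)\|_{H^2}^2 .$$
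Hence the solution continues as long as $\int\|\nabla u\|_{L^\infty}dt$ is finite.

\begin{thm}\label{thm1}
For every $K\ge1$ there is $\ep>0$ with the following property. If admissible data satisfy
\begin{equation}\label{hyp}
\|u_0\|_{B^0_{2,1}}+\|F_0-I\|_{B^1_{2,1}}\le K,\qquad
\|u_0\|_{B^{-1}_{\infty,\infty}}+\|F_0-I\|_{B^0_{\infty,\infty}}\le\ep ,
\end{equation}
then the solution is global, $\sup_t\|F(t)-I\|_{B^1_{2,1}}\le C(K)$, and $\|F(t)-I\|_{L^\infty}\to0$ as $t\to\infty$. The same holds with $\|V_0\|_{L^\infty}$ in place of $\|F_0-I\|_{B^0_{\infty,\infty}}$.
\end{thm}

For small strain and small energy we can use weaker critical norms and make the threshold explicit.

\begin{thm}\label{thm2}
For $2<p<\infty$ there is a constant $C_p$ with the following property. If $\kappa\ge1$ and admissible data satisfy
$$\|V_0\|_{B^{2/p}_{p,1}}\le\kappa,\qquad
\|V_0\|_{L^2\cap L^\infty}+\|u_0\|_{L^2\cap B^{2/p-1}_{p,1}}\le\ep\le e^{-C_p\sqrt\kappa},$$
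then the solution is global and $\|V(t)\|_{L^\infty}\le\ep^{1/3}$ for all $t\ge0$.
\end{thm}

Since $B^1_{2,1}\subset B^{2/p}_{p,1}$, the next theorem shows that this threshold for the persistence of small strain is optimal up to the value of $C_p$.

\begin{thm}\label{thm3}
For every $\Lambda_0\ge1$ there is $C$ such that for each $0<\ep\le\frac12$ there are smooth admissible data with $u_0=0$, $F_0=I$ outside the unit disk, and
$$\|F_0-I\|_{L^\infty}+\|F_0-I\|_{H^1}\le\ep,\qquad \|F_0-I\|_{B^1_{2,1}}\le C\log^2(1/\ep),$$
whose solution is global and satisfies $\sup_{0\le t\le1}\|V(t)\|_{L^\infty}>\Lambda_0$.
\end{thm}

\begin{rem}
Theorem \ref{thm2} with $\kappa=1$ already contains the global existence statement of \cite{Lei} on $\mathbb R^2$ and that of \cite{WXYY} in 2D. Indeed, a velocity that is bounded in $\dot H^\alpha$ and small in $L^2$ is small in $B^0_{2,1}\subset B^{2/p-1}_{p,1}$. Theorem \ref{thm1} covers data with arbitrarily large strain, and also data with small strain whose angle has arbitrarily large oscillation; see Step 1 of section 6. We do not treat the torus, or the $L^p$ velocities of \cite{ZF} when their energy is uncontrolled.
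\end{rem}

\begin{rem}\label{remHL}
Theorem 1.1 in the arXiv version of \cite{HL} asserts a weak solution on which $\|F-I\|_{L^\infty}$ is bounded by a constant times a positive power of the size of the data. That size is measured in $L^\infty$ and weighted $L^2$ for $F_0-I$. The classical solutions of Theorem \ref{thm3} have data of this kind and violate such a bound. No result of \cite{HL} is used here.
\end{rem}

\begin{rem}
Global regularity for arbitrary data remains open. We also do not know whether global existence alone holds with $\ep$ independent of $K$ in Theorem \ref{thm1}. Theorem \ref{thm3} shows that no bound on $F$ can be uniform in that case.
\end{rem}

\section{Structural Properties of the System}

We use the radial dyadic blocks $\Delta_j$ $(j\ge-1)$ and $S_j=\sum_{l<j}\Delta_l$ of \cite{BCD}, together with the Bernstein, paraproduct, heat and transport estimates proved there. Let $\PP$ be the Leray projector and $\QQ=\mathrm{Id}-\PP$. Put $B^s=B^s_{2,1}$, $\dif g=g(\cdot+h)-g$, and
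$$\|g\|_\sharp=\|g\|_{B^{1/2}_{4,\infty}}\simeq\|g\|_{L^4}+\sup_h|h|^{-1/2}\|\dif g\|_{L^4}.$$
Then
\begin{equation}\label{sharp}
\begin{gathered}
\|\Delta_jg\|_{L^\infty}+2^{-j}\|\nabla S_jg\|_{L^\infty}+2^{j/2}\|g-S_jg\|_{L^4}\le C\|g\|_\sharp,\\
\|g\|_\sharp^2\le C\|g\|_{B^1}\|g\|_{B^0_{\infty,\infty}} .
\end{gathered}
\end{equation}

\begin{lem}\label{com}
We have $\|[\Delta_j,a]g\|\le C\|a\|_\sharp\sum_l2^{-|j-l|/2}\|\Delta_lg\|$. In particular $\|ag\|_{B^0}\le C(\|a\|_{L^\infty}+\|a\|_\sharp)\|g\|_{B^0}$.
\end{lem}

\begin{proof}
If $l\le j+3$, the kernel representation of the commutator gives
$$\|[\Delta_j,a]\Delta_lg\|\le C2^{-j/2}\|a\|_\sharp\|\Delta_lg\|_{L^4}\le C2^{(l-j)/2}\|a\|_\sharp\|\Delta_lg\|.$$
If $l>j+3$, this term equals $\Delta_j((a-S_{l-3}a)\Delta_lg)$. Its norm is at most $C2^{j/2}\|a-S_{l-3}a\|_{L^4}\|\Delta_lg\|$, and we use \eqref{sharp}.
\end{proof}

Write $\tilde g=g\circ\eta$ and suppose $|F|=|G|\le\Lambda$. Composition with $\eta^{\pm1}$ is an isometry of $L^r$ and is bounded on $W^{1,r}$ and $H^{-1}$. By real interpolation, $g$ and $\tilde g$ have comparable $L^r$ moduli of continuity, and comparable norms in $B^0$ and in $B^s_{r,l}$ for $0<s<1$. If $\|E\|_\sharp\le1$, Lemma \ref{com} and the chain rule extend this to $B^1$. The constants depend only on $\Lambda$ and the indices. In passages written in material coordinates we omit the tildes, and all operators act on $y$.

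\begin{lem}\label{rig}
Let $A$ be the anticonformal part of $G$. Then $A=-R^T(V-\frac12\tr V\,I)$. In each space $L^r$ or $B^s_{r,l}$ with $1<r<\infty$, the norms of $E$ and $A$ are comparable.
\end{lem}

\begin{proof}
The formula follows from $G=R^T(I+V^*)$. Identify the plane with $\mathbb C$ and write $G=\nabla\zeta$, so that $A$ corresponds to $\bar\partial\zeta$. If $\mathcal S$ is the Beurling transform, then $\partial\zeta-\mathcal S\bar\partial\zeta$ is entire and equals $1$ up to an $L^2$ function. So it is $1$. Finally, $\mathcal S$ is bounded on the spaces in question.
\end{proof}

In particular $\|E_0\|_\sharp^2\le C\|A_0\|_{B^1}\|A_0\|_{L^\infty}\le CK\|V_0\|_{L^\infty}$ under the first condition in \eqref{hyp}. Thus the last sentence of Theorem \ref{thm1} follows from the rest.

\begin{rem}\label{remLei}
The data of \cite{Lei} have $V_0\in H^2$ and $\nabla\theta_0\in H^1$, and the constraints there are equivalent to \eqref{con}. Then $\|A_0\|_{H^2}\le C(1+\|\nabla\theta_0\|_{H^1})^2\|V_0\|_{H^2}$. The entire function above is bounded, hence constant, and this constant is a rotation because $\det G=1$. Multiplying $F$ on the right by a constant rotation changes neither \eqref{sys} nor $V$. After this normalization the data are admissible and $\|E_0\|_{H^2}\le C\|A_0\|_{H^2}$.
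\end{rem}

Next we separate the elastic part of the velocity. Set
$$q=\Delta^{-1}\nabla\cdot\nabla\cdot\sigma,\qquad z=(1-\Delta)^{-1}(\nabla\cdot\sigma-\nabla q),\qquad w=u-z,$$
and
\begin{equation}\label{f}
f=\Delta u+\nabla\cdot\sigma-\nabla q=u-(1-\Delta)w .
\end{equation}
Differentiating $z$ in time, we obtain
\begin{equation}\label{w}
\begin{gathered}
w_t+(1-\Delta)w=g_1+g_2,\\
g_1=u-(1-\Delta)^{-1}\PP\nabla\cdot(\nabla uFF^T+FF^T\nabla u^T),\\
g_2=(1-\Delta)^{-1}\PP\nabla\cdot\nabla\cdot(\sigma\otimes u)-\PP\nabla\cdot(u\otimes u).
\end{gathered}
\end{equation}
If $|F|\le\Lambda$, then \eqref{en} gives, uniformly in $t$,
\begin{equation}\label{g1}
\|z(0)\|_{H^1}+\int_t^{t+1}\big(\|u\|_{H^1}+\|g_1\|_{H^1}\big)dt'\le C_\Lambda\cE .
\end{equation}
Here and below, time integrals are restricted to the interval under consideration.

The rest of this section is in material coordinates. Let $M=\widetilde{\nabla u}$, so that $F_t=MF$. The quantity $\Gamma=(\Gamma^1,\Gamma^2)$ defined by $\Gamma^a=G\partial_aF$ satisfies the exact equation
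\begin{equation}\label{Gam}
\partial_t\Gamma^a=G\,\partial_aM\,F .
\end{equation}
Put $W=(F,M,q)$ and $r_j=\sum_l2^{-|j-l|/2}\|\Delta_l\nabla W\|$. If $|F|\le\Lambda$ and $\|E\|_\sharp\le1$, then $\sum_jr_j\le C_\Lambda(\|E\|_{B^1}+\|u\|_{B^2})$, with spatial norms on the right.

\begin{lem}\label{key}
Suppose $|F|\le\Lambda$ and $\|E\|_\sharp\le\delta\le1$, and let $j\ge0$. There is a function $\rho_j$ with $\|\rho_j\|\le\|\Delta_jf\|+C_\Lambda\delta r_j$ such that
\begin{equation}\label{frozen}
\begin{split}
\|\chi\,\partial_t\Delta_j\Gamma+m_b(D)(\chi\Delta_j\Gamma)\|\le C_\Lambda\big(&\|\chi\rho_j\|+\|\,|F-b|\,\chi\nabla\Delta_jW\|\\
&+\|\,|\nabla\chi|\,\Delta_jW\|\big)
\end{split}
\end{equation}
for all $\chi\in C_c^\infty$ and all constant matrices $b$ with $\det b=1$ and $|b|\le\Lambda$. Moreover,
\begin{equation}\label{damp}
\frac d{dt}\|\Delta_j\Gamma\|+\Lambda^{-2}\|\Delta_j\Gamma\|\le C_\Lambda\big(\|\Delta_jf\|+\delta^{1/2}r_j\big).
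\end{equation}
\end{lem}

\begin{proof}
Since $\partial_{x_k}=G_{ak}\partial_a$, equation \eqref{f} and the constraints give
\begin{gather*}
G_{ak}\partial_aM_{ik}+\partial_aF_{ia}-G_{ai}\partial_aq=f_i,\\
G_{al}\partial_aM_{ik}=G_{ak}\partial_aM_{il},\qquad \partial_aF_{ic}=\partial_cF_{ia},\\
\partial_a\tr M=0,\qquad \tr(G\partial_aF)=0 .
\end{gather*}
We abbreviate this as $\mathcal L(F)\nabla W=(f,0)$. The coefficient $\mathcal L(F)$ is affine in $F$.

Replace $F$ by $b$ in the coefficient and consider a Fourier mode $(\hat F,\hat M,\hat q)$ with $|\xi|=1$. Let $\nu=b^{-T}\xi$. Up to errors bounded by $C_\Lambda$ times the residual of the system, the last four equations say that
$$\hat F=\alpha\otimes\xi,\qquad \hat M=\beta\otimes\nu,\qquad \alpha\cdot\nu=\beta\cdot\nu=0,$$
where $\alpha=\hat F\xi$ and $\beta=\hat M\nu/|\nu|^2$. The first equation reads $|\nu|^2\beta+\alpha=\hat q\nu$. Its product with $\nu$ gives $\hat q=0$. Hence $\hat Mb=\beta\otimes\xi=-m_b\hat F$, up to the same errors. By homogeneity and Plancherel's theorem, every $W'=(F',M',q')\in H^1$ satisfies
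\begin{equation}\label{const}
\|\partial_aM'\,b+m_b(D)\partial_aF'\|\le C_\Lambda\|\mathcal L(b)\nabla W'\| .
\end{equation}

By Lemma \ref{com} and \eqref{Gam}, the three commutators
\begin{gather*}
\mathcal L(F)\nabla\Delta_jW-(\Delta_jf,0),\qquad \Delta_j\Gamma^a-G\partial_a\Delta_jF,\\
\partial_t\Delta_j\Gamma^a-G(\partial_a\Delta_jM)F
\end{gather*}
have norm at most $C_\Lambda\delta r_j$. Let $\rho_j$ be the sum of their moduli and $|\Delta_jf|$. Apply \eqref{const} to $W'=\chi\Delta_jW$ and multiply on the left by $b^{-1}$. Since $m_b$ is a scalar with $\Lambda^{-2}\le m_b\le\Lambda^2$, we obtain \eqref{frozen}.

Now fix $\chi\in C_c^\infty$ with $\|\chi\|=1$, and let $\ell=\delta^{-1/2}2^{-j}$. Use \eqref{frozen} with $\chi_{y_0}=\ell^{-1}\chi((\cdot-y_0)/\ell)$ and $b=F(t,y_0)$. We have $\int\|\chi_{y_0}g\|^2dy_0=\|g\|^2$, and
\begin{gather*}
\int\|\,|\nabla\chi_{y_0}|\Delta_jW\|^2dy_0\le C\ell^{-2}\|\Delta_jW\|^2\le C\delta r_j^2,\\
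\int\|\,|F-F(y_0)|\chi_{y_0}\nabla\Delta_jW\|^2dy_0\le C\ell\|E\|_\sharp^2\|\nabla\Delta_jW\|_{L^4}^2\le C_\Lambda\delta^{3/2}r_j^2 .
\end{gather*}
Insert \eqref{frozen} into
$$\frac12\frac d{dt}\|\Delta_j\Gamma\|^2=\int(\chi_{y_0}\Delta_j\Gamma,\chi_{y_0}\partial_t\Delta_j\Gamma)\,dy_0 .$$
The bound $m_b\ge\Lambda^{-2}$ and the Cauchy--Schwarz inequality give \eqref{damp}.
\end{proof}

The next lemma recovers $F$ from $\Gamma$. It is essential that $C_0$ does not depend on the size of $F$.

\begin{lem}\label{prod}
Let $J\ge1$ and $\gamma=\sum_{j\ge J}\|\Delta_j\Gamma\|$. With absolute constants $C$ and $C_0$,
\begin{gather}
\|F\|_{L^\infty}\le\big(2+C\|E\|_\sharp(J+\|\Gamma\|_{B^0})\big)e^{C_0\gamma},\label{p1}\\
\sum_{j\ge J}\|\nabla\Delta_jF\|\le C\|F\|_{L^\infty}\gamma+C\|E\|_\sharp\|\Gamma\|_{B^0}.\label{p2}
\end{gather}
\end{lem}

\begin{proof}
From $\nabla F=F\Gamma$ we get
$$\nabla\Delta_jF=S_jF\,\Delta_j\Gamma+(F-S_jF)\Delta_j\Gamma+[\Delta_j,F]\Gamma .$$
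By \eqref{sharp} and Lemma \ref{com}, the sum $e_j$ of the norms of the last two terms satisfies $\sum_je_j\le C\|E\|_\sharp\|\Gamma\|_{B^0}$. This gives \eqref{p2}. By Bernstein's inequality,
$$\|S_{j+1}F\|_{L^\infty}\le(1+C_0\|\Delta_j\Gamma\|)\|S_jF\|_{L^\infty}+C_0e_j .$$
Iterate this, starting from $\|S_JF\|_{L^\infty}\le2+CJ\|E\|_\sharp$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We will choose $\Lambda$, $J$, $L$, $T\ge2$, $\delta$ and $\ep$ in this order, each depending only on $K$. Let $[0,T']\subset[0,T]$ be an interval of existence on which
\begin{equation}\label{boot}
\|F\|_{L^\infty}\le\Lambda,\qquad \|E\|_{B^1}\le L,\qquad \|E\|_\sharp+\|u\|_{B^{-1/2}_{4,\infty}}\le\delta .
\end{equation}
Constants denoted by $C_T$ may depend on $K,\Lambda,J,L,T$, but not on $\delta$ or $\ep$. Steps 1--3 improve \eqref{boot}, and Steps 4--5 deal with later times.

\step{Step 1. The Initial Layer.}

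Let $U(t)=\sup_{t'\le t}\|u\|_{B^0}+\int_0^t\|u\|_{B^2}dt'$. Bony's decomposition gives
\begin{equation}\label{uu}
\|u\otimes u\|_{B^1}\le C\|u\|_{B^{-1}_{\infty,\infty}}\|u\|_{B^2}\le C\delta\|u\|_{B^2}.
\end{equation}
The heat and transport estimates then yield
\begin{gather*}
U(t)\le C(1+t)\Big(K+\delta U(t)+\int_0^t(1+\|E\|_{B^1})^2dt'\Big),\\
1+\|E(t)\|_{B^1}\le CKe^{CU(t)}.
\end{gather*}
For small $\delta$ the term $\delta U$ is absorbed, so $U(T')\le C_T$. A continuity argument in the same two inequalities gives $U\le CK$ up to a time $t_0\le1$ that depends only on $K$. Hence there is $K_1=K_1(K)$ such that
\begin{equation}\label{layer}
\|F\|_{L^\infty}+\|E\|_{B^1}+\|\Gamma\|_{B^0}\le K_1\qquad\text{for }t\le\min(t_0,T').
\end{equation}

\step{Step 2. Propagation of the Weak Norm.}

By interpolation, the third quantity in \eqref{boot} is initially at most $C\sqrt{K\ep}$. Let
$$\langle g\rangle_t=\sup_j2^{j/2}\int_0^t\|\Delta_jg\|_{L^4}dt',\qquad a(t)=\sup_{t'\le t}\|u\|_{B^{-1/2}_{4,\infty}}+\langle\nabla u\rangle_t .$$
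We have $\|\sigma\|_\sharp\le C\Lambda\|E\|_\sharp$ and, by Bony's decomposition, $\|u\otimes u\|_\sharp\le Ca\|u\|_{B^2}$. So the heat estimate gives
$$a(t)\le C_T\Big(\sqrt\ep+\int_0^t\big(\|E\|_\sharp+a\|u\|_{B^2}\big)dt'\Big).$$
Taking differences in $\tilde F_t=M\tilde F$, we find
$$\|\dif\tilde E(t)\|_{L^4}\le e^{CU(t)}\Big(\|\dif\tilde E(0)\|_{L^4}+\Lambda\int_0^t\|\dif M\|_{L^4}dt'\Big),$$
and similarly without $\dif$. The norm $\langle\cdot\rangle_t$ is that of $(L^1_tL^4,L^1_tW^{1,4})_{1/2,\infty}$, so $\langle M\rangle_t\le C_\Lambda\langle\nabla u\rangle_t$. Thus $\|E(t)\|_\sharp\le C_T(\sqrt\ep+a(t))$. Gronwall's inequality gives
\begin{equation}\label{small}
\|E\|_\sharp+\|u\|_{B^{-1/2}_{4,\infty}}\le C_T\sqrt\ep\qquad\text{on }[0,T'],
\end{equation}
which is at most $\delta/2$ for small $\ep$.

\step{Step 3. Damping of the High Frequencies.}

Taking differences, we have
$$\|\sigma\otimes u\|_{B^0}\le C\|\sigma\otimes u\|_{B^{1/2}_{2,\infty}}\le C\|\sigma\|_\sharp\|u\|_\sharp .$$
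Together with \eqref{uu}, this gives $\int_0^{T'}\|g_2\|_{B^0}dt\le C_T\delta$. Use Duhamel's formula for \eqref{w} in \eqref{f}, and write $f=f_1+f_2$, where $f_2$ is the contribution of $g_2$. By maximal regularity, \eqref{g1}, and the smoothing of $u_0$ after time $t_0$,
\begin{equation}\label{f12}
\int_0^{T'}\|f_2\|_{B^0}dt\le C_T\delta,\qquad \int_t^{t+1}\|f_1\|_{B^{1/2}}dt'\le C(K,\Lambda)\quad(t\ge t_0).
\end{equation}
If $u_0=0$, the second bound holds for all $t\ge0$ with $C_\Lambda\cE$ on the right.

Both bounds pass to material coordinates. Summing \eqref{damp} over $j\ge J$, we obtain for $t_0\le t\le T'$
\begin{equation}\label{gam}
\gamma(t)\le K_1e^{-(t-t_0)/\Lambda^2}+C(K,\Lambda)2^{-J/2}+C_T\delta^{1/2}.
\end{equation}
Choose
$$\Lambda=2K_1+6e^{C_0(K_1+1)} .$$
If $J$ is large in terms of $K$ and $\Lambda$, and $\delta$ is small, then $\gamma\le K_1+1$. Now \eqref{p1} and \eqref{layer} give $\|F\|_{L^\infty}\le\Lambda/2$. Estimating the blocks $j<J$ by \eqref{en} and the others by \eqref{p2}, we get
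$$\|E\|_{B^1}\le C_\Lambda(2^JK+K_1+1)=:L/2 .$$
All three bounds in \eqref{boot} have been improved. Since $U$ is bounded, the solution exists and satisfies \eqref{boot} on $[0,T]$.

\step{Step 4. A Stable Regime with Large Energy.}

This step and the next are in material coordinates. Write $\eta=y+\phi$, so that $E=\nabla\phi$, and let $v=\phi_t$. Put
$$H=v_t-\Delta v-\Delta\phi,\qquad \mathcal V=\partial_a\big((GG^T-I)_{ac}\partial_cv\big).$$
The momentum equation is $H=\mathcal V-G^T\nabla P$. Multiplication by $F^T$ gives
\begin{equation}\label{PH}
\PP H=\PP(F^T\mathcal V-E^TH).
\end{equation}
The constraints and the identity $\partial_aG_{ai}=0$ give
\begin{equation}\label{Q}
\nabla\cdot\phi=-\det E,\qquad \QQ v=-\QQ(E^*v),\qquad\nabla\cdot v=-\tr(E^*\nabla v).
\end{equation}
Therefore
\begin{equation}\label{QH}
\QQ H=-\QQ\big(E^*v_t+(\nabla v)^*v\big)+\nabla\tr(E^*\nabla v)+\nabla\det E .
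\end{equation}

Let $\dot\Delta_j$ be the homogeneous blocks, and let $\zeta=\dot\Delta_j\PP\phi$. Then $\zeta_{tt}-\Delta\zeta_t-\Delta\zeta=\dot\Delta_j\PP H$. Define
$$\Pi_j^2=\|\zeta_t\|^2+2\|\nabla\zeta\|^2+\|\zeta_t-\Delta\zeta\|^2\simeq\|\zeta_t\|^2+\max(1,4^j)\|\nabla\zeta\|^2 .$$
A direct computation gives
$$\frac12\frac d{dt}\Pi_j^2+\|\nabla\zeta_t\|^2+\|\Delta\zeta\|^2=(\dot\Delta_j\PP H,2\zeta_t-\Delta\zeta),$$
and hence
\begin{equation}\label{lin}
\frac d{dt}\Pi_j+c\min(1,4^j)\Pi_j\le C\|\dot\Delta_j\PP H\| .
\end{equation}
For $j\ge0$, the heat equation for $\zeta_t$ also bounds $4^j\int\|\zeta_t\|dt$ by a constant times the initial value of $\Pi_j$ plus $\int\|\dot\Delta_j\PP H\|dt$.

Set $\|g\|_{s,s'}=\sum_{j\in\mathbb Z}\min(2^{sj},2^{s'j})\|\dot\Delta_jg\|$, and
$$Z=\|v\|_{0,1}+\|E\|_{1,1},\qquad Y=\|v\|_{1,2}+\|E\|_{1,2},\qquad \cD=\|v\|_{2,3}+\|E\|_{1,3}.$$
Suppose $Z\le1$. The Cauchy--Schwarz inequality gives $Y^2\le Z\cD$. By interpolation with \eqref{en}, the low frequency parts of $Z$ and $Y$ are at most $CK^{2/3}\cD^{1/3}$ and $CK^{1/3}\cD^{2/3}$. Their high frequency parts are at most $\cD$, and the low frequency part of $Y$ is at most $Z$. Thus
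\begin{equation}\label{ZY}
ZY\le CK\cD .
\end{equation}
Splitting each factor into low and high frequencies, the product laws in $\dot B^s_{2,1}$ give
\begin{gather*}
\|ag\|_{0,1}\le C\|a\|_{1,1}\|g\|_{0,1},\\
\|ag\|_{1,s}\le C(\|a\|_{1,1}\|g\|_{1,s}+\|g\|_{1,1}\|a\|_{1,s})\qquad(s=1,2,3).
\end{gather*}
We also have $\|v\|_{1,1}\le Z+Y$, $\|\nabla v\|_{1,1}\le C(Y+\cD)$ and $\|E\|_{1,2}\le\min(Y,Z)$. It follows that
\begin{gather*}
\|\mathcal V\|_{0,1}+\|E^*\nabla v\|_{1,2}+\|\det E\|_{1,3}\le CZ\cD,\\
\|(\nabla v)^*v\|_{0,1}+\|\det E\|_{1,2}\le CZ(Y+\cD),\\
\|E^*v_t\|_{0,1}\le CZ(\|H\|_{0,1}+Y+\cD).
\end{gather*}
For small $Z$, \eqref{PH} and \eqref{QH} now give $\|H\|_{0,1}\le CZ(Y+\cD)$. Using \eqref{PH} again, and then \eqref{ZY},
$$\|\PP H\|_{0,1}\le C(Z\cD+Z^2Y)\le CKZ\cD .$$
By \eqref{Q}, the parts $\QQ v$ and $\nabla\QQ\phi$ contribute at most $CZ^2$ to $Z$ and $CZ\cD$ to $\cD$. Summing \eqref{lin} with the weights $\min(1,2^j)$, we conclude that
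$$Z(t)+\int_{t_*}^t\cD\,dt'\le CZ(t_*)+CK\int_{t_*}^tZ\cD\,dt'$$
as long as $Z$ is small on $[t_*,t]$.

Consequently there is $\delta_0=c/K$ such that, if $Z(t_*)\le\delta_0$, then $Z(t)+\int_{t_*}^t\cD\,dt'\le CZ(t_*)$ for all later times. Since $\|\nabla u\|_{L^\infty}\le C(Z+\cD)$, the solution is then global, and $\|E\|_{B^1}\le CK$ after $t_*$. Moreover $Z\le C(K^{2/3}\cD^{1/3}+\cD)$ forces $\liminf_{t\to\infty}Z=0$. Restarting the estimate at later times gives $Z\to0$, so $\|E\|_{L^\infty}\to0$.

\step{Step 5. Entry into the Stable Regime.}

By \eqref{en} there is $t_*\in[T-1,T]$ with $\|\nabla u(t_*)\|\le CK$. By \eqref{p2}, the blocks $j\ge J$ contribute to $Z(t_*)$ at most
$$C_\Lambda K2^{-J}+C\Lambda\gamma(t_*)+C_T\delta .$$

For the other blocks, note that $(G^T\nabla P)_i=\partial_iP+\partial_a(PE^*_{ai})$. Hence
$$\|\PP H\|_{H^{-1}}\le C_\Lambda\|E\|_{L^4}(\|\nabla u\|_{L^4}+\|P\|_{L^4}).$$
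The pressure is a singular integral of $\sigma-u\otimes u$ in the spatial variables. So Step 1 gives $\int_0^T\|\PP H\|_{H^{-1}}dt\le C_T\delta$. By \eqref{Q}, $\|\QQ v\|+\|\nabla\QQ\phi\|\le C_T\delta$ at time $t_*$. Now \eqref{lin} shows that the blocks $j<J$ contribute at most
$$C_JK\sum_{j<J}2^je^{-c\min(1,4^j)t_*}+C_T\delta\le C_JKT^{-1/2}+C_T\delta .$$

In view of \eqref{gam}, we achieve $Z(t_*)\le\delta_0$ by taking first $J$ large, then $T$ large, and then $\delta$ small. This respects the announced order of the choices, and Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}

Let $s=2/p$, $\cB=B^s_{p,1}$ and $\cB'=B^{s/2}_{2p,\infty}$. Then $\cB\subset\cB'\subset B^0_{\infty,\infty}$ and $\|g\|_{\cB'}^2\le C\|g\|_{\cB}\|g\|_{L^\infty}$. Constants may depend on $p$. By Lemma \ref{rig}, $\cE\le C\ep$. For a large constant $C_1$, we consider an interval starting at $t=0$ on which
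\begin{equation}\label{boot2}
\|\sigma\|_{\cB}\le C_1\kappa,\qquad \|\sigma\|_{\cB'}\le\ep^{2/5},\qquad\|\sigma\|_{L^\infty}\le\ep^{1/3}.
\end{equation}
These inequalities are strict at $t=0$. If $C_p$ is large, any fixed power of $\kappa e^{\sqrt\kappa}$, times a fixed constant, is less than $\ep^{-1/100}$. We write $\cO(a)$ for a function of time whose integral over every interval of length at most one is bounded by $C\kappa^Ca$.

\step{Step 1. The Strain Rate.}

Let $\mathcal Z$ denote either $\cB$ or $\cB'$. By Lemma \ref{rig}, $|\dif A|\le C(|\dif\sigma|+\|\sigma\|_{L^\infty}|\dif E|)$, and absorption gives $\|E\|_{\mathcal Z}\le C\|\sigma\|_{\mathcal Z}$.

The columns of $E$ are divergence free, so $q=\Delta^{-1}\nabla\cdot\nabla\cdot(EE^T)$. The paraproduct terms of this expression satisfy
$$\partial_i\partial_k(S_{j-1}E_{ia}\,\Delta_jE_{ka})=\partial_kS_{j-1}E_{ia}\,\partial_i\Delta_jE_{ka}.$$
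Hence both they and the remainder involve only the $B^0_{\infty,\infty}$ norm of one factor. Since also $\tr\sigma=-\det\sigma$, we obtain
$$\|q\|_{\mathcal Z}\le C\|\sigma\|_{\cB'}\|\sigma\|_{\mathcal Z},\qquad \|\tr\sigma\|_{\mathcal Z}\le C\|\sigma\|_{L^\infty}\|\sigma\|_{\mathcal Z}.$$

Let $\mathcal W=\|w\|_{B^{s+1}_{p,1}}$, so that $\|u\|_{B^{s+1}_{p,1}}\le C(\mathcal W+\kappa)$. As in \eqref{uu},
$$\|g_2\|_{B^{s-1}_{p,1}}\le C\|\sigma\otimes u\|_{L^p}+C\|u\|_{B^{-1}_{\infty,\infty}}\|u\|_{B^{s+1}_{p,1}}\le C\|u\|_{H^1}+C\ep(\mathcal W+\kappa).$$
Maximal regularity for \eqref{w}, together with \eqref{g1}, gives $\mathcal W=\cO(\ep)$. Thus
$$\|\nabla u\|_{\cB}=\cO(1),\qquad \|\nabla u\|_{\cB'}=\cO(\ep^{2/5}).$$

Let $\DD$ and $\Omega$ be the symmetric and antisymmetric parts of $\nabla u$, and put $\cN=2\DD+\sigma$. Every symmetric $2\times2$ matrix field satisfies
$$\nabla(\nabla\cdot\sigma)+\nabla(\nabla\cdot\sigma)^T=\Delta\sigma+\nabla^2\tr\sigma+(\nabla\cdot\nabla\cdot\sigma-\Delta\tr\sigma)I,$$
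as one checks on a Fourier mode with $\xi=(1,0)$. Substituting $u=w+z$, we find
\begin{equation}\label{N}
\begin{gathered}
\cN=-(1-\Delta)^{-1}(\nabla^2-I\Delta)\det\sigma+\cN',\\
\cN'=\nabla w+\nabla w^T+(1-\Delta)^{-1}(\sigma+I\Delta q-2\nabla^2q).
\end{gathered}
\end{equation}
The preceding bounds and \eqref{en} give
\begin{gather*}
\|\cN'\|_{\cB}=\cO(\ep^{2/5}),\qquad \|\cN\|_{\cB'}=\cO(\ep^{2/3}),\\
\|\cN\|_{\cB}+\|\DD\|_{L^\infty}=\cO(\ep^{1/3}).
\end{gather*}

\step{Step 2. Decay of the Increments.}

In material coordinates,
\begin{equation}\label{sig}
\sigma_t+\sigma=\cN+[\Omega,\sigma]+\DD\sigma+\sigma\DD .
\end{equation}
The matrix $[\Omega,\dif\sigma]$ is orthogonal to $\dif\sigma$. Therefore
$$\partial_t|\dif\sigma|+|\dif\sigma|\le|\dif\cN|+C\|\sigma\|_{L^\infty}|\dif M|+C\|\DD\|_{L^\infty}|\dif\sigma|,$$
and the same holds without $\dif$. Let $\omega_{-1}=\|\sigma\|_{L^p}$, and for $l\ge0$ let
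$$\omega_l=2^{ls}\sup_{|h|\le2^{-l}}\|\dif\tilde\sigma\|_{L^p}.$$
Then $\sum_l\omega_l\simeq\|\sigma\|_{\cB}$. Integrating in time and using Step 1, we get
\begin{equation}\label{om}
\omega_l(t)\le e^{-t}\omega_l(0)+e_l(t),\qquad\sum_le_l(t)\le C\kappa^C\ep^{1/3}.
\end{equation}
The same argument in $L^{2p}$ gives $\|\sigma\|_{\cB'}\le C\sqrt{\kappa\ep}+C\kappa^C\ep^{2/3}$. This improves the first two bounds in \eqref{boot2}. The spatial blocks also satisfy $\|\Delta_l\sigma\|_{L^\infty}\le C\omega_l$.

\step{Step 3. A Volterra Inequality in Time and Scale.}

For $j\ge0$ we have $\|g-S_jg\|_{L^{2p}}\le C2^{-j/p}\|g\|_{\cB'}$ and $\|\nabla S_jg\|_{L^\infty}\le C2^j\|g\|_{\cB'}$. These imply
\begin{equation}\label{two}
\begin{gathered}
\|S_j\tilde g-\widetilde{S_jg}\|_{L^\infty}\le C\|g\|_{\cB'},\\
\|S_j(ag)-S_ja\,S_jg\|_{L^\infty}\le C\|a\|_{\cB'}\|g\|_{\cB'} .
\end{gathered}
\end{equation}
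For the first, split $g=S_jg+(g-S_jg)$. For the second, write the value at $y$ as the integral of $(a-S_ja(y))(g-S_jg(y))$ against the kernel of $S_j$.

Let $Y_j=\|S_j\tilde\sigma\|_{L^\infty}$. Apply Bony's decomposition to $\det\sigma$ in \eqref{N}. The remainder has $\cB$ norm $\cO(\ep^{2/5})$. The $l$-th paraproduct term is bounded by
$$C(Y_l+\|\sigma\|_{\cB'})\|\Delta_l\sigma\|_{L^\infty}.$$
Only a bounded number of terms with $l\ge j$ survive the application of $S_j$, and each of them is $\cO(\ep^{2/3})$. So \eqref{om} and \eqref{two} give
$$\|S_j\tilde\cN\|_{L^\infty}\le Ce^{-t}\sum_{0\le l<j}\omega_l(0)Y_l+\cO(\ep^{2/5}).$$

Now apply $S_j$ to \eqref{sig}. By \eqref{two}, $S_j[\Omega,\sigma]$ may be replaced by $[S_j\Omega,S_j\sigma]$, which is orthogonal to $S_j\sigma$. The error in this replacement and the last two terms of \eqref{sig} are $\cO(\ep^{2/3})$. Thus
$$Y_j(t)\le C\kappa^C\ep^{2/5}+C\int_0^te^{-t'}\sum_{0\le l<j}\omega_l(0)Y_l(t')\,dt' .$$
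In the $n$-th iterate of this inequality, both the times and the indices are strictly ordered. Each ordering gains a factor $1/n!$, so
$$Y_j\le C\kappa^C\ep^{2/5}\sum_{n\ge0}\frac{(C\kappa)^n}{(n!)^2}\le C\kappa^Ce^{C\sqrt\kappa}\ep^{2/5}\le\tfrac12\ep^{1/3}.$$
Letting $j\to\infty$ improves the last bound in \eqref{boot2}. Hence \eqref{boot2} holds throughout the life span. Since $\|\nabla u\|_{L^\infty}=\cO(1)$ and $|V|\le|\sigma|$, Theorem \ref{thm2} follows.

\section{Proof of Theorem \ref{thm3}}

\step{Step 1. Nested Deformations.}

Let $\psi_1,\psi_2,\dots$ be chosen from a finite set of smooth functions that are supported in $|y|\le1$ and are quadratic forms on $|y|\le\frac12$. Let $\Phi_n$ be the flow of $(\partial_2\psi_n,-\partial_1\psi_n)$ at a small time $\alpha_n>0$. It is area preserving, linear on $|y|\le\frac14$, and the identity on $|y|\ge1$. Put $\eta_n(y)=8^{-n}\Phi_n(8^ny)$, and take a finite composition
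$$\eta(0,\cdot)=\eta_1\circ\eta_2\circ\cdots .$$
On $8^{-n-1}\le|y|\le8^{-n}$ this map equals $\beta_n\eta_n$, where $\beta_n=\nabla\Phi_1(0)\cdots\nabla\Phi_{n-1}(0)$. Hence
\begin{equation}\label{G0}
\begin{gathered}
\nabla^2\eta(0,\cdot)=\sum_n\beta_n\nabla^2\eta_n,\\
\Gamma^a(0,y)=\sum_n8^n\big((\nabla\Phi_n)^{-1}\partial_a\nabla\Phi_n\big)(8^ny),
\end{gathered}
\end{equation}
and the terms of each sum have disjoint supports. For $g$ in a bounded subset of $C_c^\infty$,
\begin{equation}\label{loc}
\|\Delta_j(8^ng(8^n\cdot))\|\le C2^{-|j-3n|}.
\end{equation}
Therefore, when $\sum\alpha_n^2$ is small,
\begin{equation}\label{data}
\|E_0\|_{B^1}\le C\sum\alpha_n,\qquad \|E_0\|_{H^1}^2\le C\sum\alpha_n^2,
\end{equation}
where $C$ depends on the functions $\psi_n$ and on $\sup|\beta_n|$.

For example, take $N$ equal maps with $\alpha_n=a/N$. Since $H^1\subset B^0_{\infty,\infty}$, Theorem \ref{thm1} applies for every $a$ once $N$ is large. If $\psi_n=y_1y_2$ near $0$, then $F_0(0)=\mathrm{diag}(e^a,e^{-a})$. If $\psi_n=|y|^2/2$ near $0$, then $\theta_0$ varies by $a$ while $\|V_0\|_{L^\infty}\le Ca/N$.

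For Theorem \ref{thm3} we use $2N$ maps and $u_0=0$.
\begin{itemize}
\item For $n\le N$, let $\alpha_n=\ep/(4N)$, and let $\psi_n$ be $y_1y_2$ times a radial cutoff.
\item For $N<n\le2N$, let $\alpha_n=\kappa/N$ and $\psi_n=\varphi(|y|)\sin(4\arg y)$. Here $\varphi\in C_c^\infty(\frac12,1)$ is nonnegative and not zero.
\end{itemize}
The number $\kappa\ge1$ will be fixed in Step 3, and then $N\to\infty$. We have $|\beta_n-I|\le\ep/2$. So for large $N$, \eqref{data} gives $\|E_0\|_{L^\infty}+\|E_0\|_{H^1}\le\ep$ and $\|E_0\|_{B^1}\le C\kappa$, and the solution is global by Theorem \ref{thm1}.

On $0\le t\le1$, the quantities $\|F\|_{L^\infty}$, $\|E\|_{B^1}$ and $U$ are bounded independently of $N$. By \eqref{small}, \eqref{f12} and the sentence following it,
$$\|E\|_\sharp\le\delta=o(1),\qquad \int_0^1\|f\|_{B^0}dt=o(1)\qquad(N\to\infty).$$

\step{Step 2. The Stretch at the Origin.}

We work in material coordinates. In this step constants may depend on $\kappa$, but not on $N$, $j$ or $t\le1$. The data, and hence the solution, are symmetric under reflection in both axes. So $S_jF(t,0)$ is diagonal; let $\lambda_j(t)$ be its first entry. By \eqref{sharp}, for $\varrho\ge1$,
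\begin{equation}\label{bmo}
\|F-S_jF(t,0)\|_{L^4(|y|\le\varrho2^{-j})}\le C\varrho^{3/2}2^{-j/2}\delta .
\end{equation}
Taking $\varrho=1$ shows that $\det S_jF(t,0)=1+O(\delta)$. Also $\lambda_0=1+O(\delta)$ and $|\lambda_{j+1}-\lambda_j|\le C\delta$. Thus the $\lambda_j$ are bounded above and below by positive constants, and \eqref{bmo} holds with $b_j=\mathrm{diag}(\lambda_j,\lambda_j^{-1})$ in place of $S_jF(t,0)$. Set
$$\Theta_j(t,\xi)=\int_0^tm_{b_j(t')}(\xi)\,dt' .$$

Let $\chi$ be a cutoff equal to $1$ near $0$, and let $\chi_j=\chi(\delta^{1/3}2^j\cdot)$. Apply \eqref{frozen} with $\chi_j$ and $b_j$. By \eqref{bmo} with $\varrho\simeq\delta^{-1/3}$, its right side is at most $C(\|\Delta_jf\|+\delta^{1/3}r_j)$. Duhamel's formula gives
\begin{equation}\label{duh}
\sum_{j\ge0}\big\|\chi_j\Delta_j\Gamma(t)-e^{-\Theta_j(t,D)}\big(\chi_j\Delta_j\Gamma(0)\big)\big\|=o(1).
\end{equation}

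Representing $\Delta^{-1}\partial_a$ on the $j$-th annulus by a kernel, we write
$$\Delta_jF(t,0)=\int k^a_j\,\partial_a\Delta_jF\,dy,\qquad k_j^a=2^jk^a(2^j\cdot),$$
with $\widehat{k^a}\in C_c^\infty(\mathbb R^2\setminus\{0\})$. We make four replacements in this integral, each with errors whose sum over $j$ is $o(1)$.
\begin{enumerate}
\item Replace $\partial_a\Delta_jF$ by $F\Delta_j\Gamma^a$, using Lemma \ref{com}.
\item Replace $F$ by $b_j\chi_j$, using $\|(F-b_j\chi_j)k_j^a\|\le C\delta^{1/3}$. This bound follows from \eqref{bmo} and the decay of $k^a$.
\item Insert \eqref{duh}.
\item Move $e^{-\Theta_j}$ onto $k^a_j$ and remove $\chi_j$. This is allowed because the functions $e^{-\Theta_j(t,D)}k^a$ form a bounded set of Schwartz functions.
\end{enumerate}
We also have $\sum_j|\lambda_{j+1}-\lambda_j|^2\le C\delta$. So the first entry gives
$$\log\lambda_{j+1}-\log\lambda_j=\big(e^{-\Theta_j(t,D)}\Delta_j\Delta^{-1}\partial_a\Gamma^a_{11}(0,\cdot)\big)(0)+e_j,\qquad\sum_j|e_j|=o(1).$$

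By \eqref{G0} and \eqref{loc}, $\Gamma^a_{11}(0,y)=\partial_a\sum_n\alpha_n(\partial_1\partial_2\psi_n)(8^ny)$, up to an error $O(1/N)$ in $B^0$. The $n$-th term contributes $O(\alpha_n2^{-|j-3n|})$ to the $j$-th increment, and $|\Theta_j-\Theta_{3n}|\le C\delta|j-3n|$. Summing over $j$, we obtain, uniformly for $t\le1$ and $n\le2N+1$,
\begin{equation}\label{casc}
\begin{gathered}
\ell_n(t):=\log\lambda_{3n}(t)=\sum_{i<n}\alpha_iI_i(t)+o(1),\\
I_i(t)=\big(e^{-\Theta_{3i}(t,D)}\partial_1\partial_2\psi_i\big)(0).
\end{gathered}
\end{equation}

\step{Step 3. Growth of the Strain.}

Suppose that $\|V(t)\|_{L^\infty}\le\Lambda_0$ on $[0,1]$ for arbitrarily large $N$. Then $\lambda_j^{\pm1}\le C\Lambda_0$ and $0\le\Theta_j\le C\Lambda_0^2$, with $C$ absolute. Below, $c_1,c_2>0$ depend only on $\Lambda_0$.

We regard the symbols as functions of $\vartheta=\arg\xi$. The Fourier transform preserves angular modes. For $i\le N$ we have $\partial_1\partial_2\psi_i(0)=1$, and so
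$$I_i=\frac1\pi\int_0^{2\pi}e^{-\Theta_{3i}}\sin^22\vartheta\,d\vartheta\ge c_1 .$$
For $i>N$,
$$I_i=c\int_0^{2\pi}e^{-\Theta_{3i}}\sin2\vartheta\sin4\vartheta\,d\vartheta,$$
with a fixed constant $c$. To find its sign, replace the multiplier $e^{-\Theta_{3i}}$ by $\cos2\vartheta$. This gives
\begin{align*}
\frac{\pi c}2&=\frac1{2\pi}\int\psi_i\,\partial_1\partial_2(\partial_1^2-\partial_2^2)\log|y|\,dy\\
&=-\frac6\pi\int\psi_i\,\frac{\sin(4\arg y)}{|y|^4}\,dy<0 .
\end{align*}
By symmetry, therefore,
$$I_i=4|c|\int_0^{\pi/4}\big(e^{-\Theta_{3i}(\pi/2-\vartheta)}-e^{-\Theta_{3i}(\vartheta)}\big)\sin2\vartheta\sin4\vartheta\,d\vartheta .$$
For $b=\mathrm{diag}(\lambda,\lambda^{-1})$, formula \eqref{mb} gives
$$m_b(\vartheta)-m_b(\tfrac\pi2-\vartheta)=m_b(\vartheta)\,m_b(\tfrac\pi2-\vartheta)\,(\lambda^2-\lambda^{-2})\cos2\vartheta .$$
Hence $I_i(t)\ge c_2\int_0^t\ell_i\,dt'$ whenever $\ell_i\ge0$ on $[0,1]$.

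For large $N$, \eqref{casc} and induction on $n$ now give
$$\ell_n(t)\ge\frac{c_1\ep}8+\frac{c_2\kappa}N\sum_{N<i<n}\int_0^t\ell_i\,dt'\qquad(N<n\le2N+1).$$
It follows that
$$\log(C\Lambda_0)\ge\ell_{2N+1}(1)\ge\frac{c_1\ep}8\sum_{k=0}^N\binom Nk\Big(\frac{c_2\kappa}N\Big)^k\frac1{k!}.$$
As $N\to\infty$, the sum tends to $\sum_k(c_2\kappa)^k/(k!)^2\ge\cosh\sqrt{c_2\kappa}$. This is a contradiction if $\kappa=C(\Lambda_0)\log^2(1/\ep)$ with $C(\Lambda_0)$ large. For this $\kappa$ and all large $N$, the data of Step 1 therefore have the properties stated in Theorem \ref{thm3}.

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015).
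\bibitem{CNY} Q. Chen, Y. Nie and W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, \emph{J. Funct. Anal.} 286 (2024).
\bibitem{CZ} Y. Chen and P. Zhang, The global existence of small solutions to the incompressible viscoelastic fluid system in 2 and 3 space dimensions, \emph{Comm. Partial Differential Equations} 31 (2006).
\bibitem{D} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000).
\bibitem{EM} T. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, \emph{Arch. Ration. Mech. Anal.} 235 (2020).
\bibitem{FZZ} D. Fang, T. Zhang and R. Zi, Dispersive effects of the incompressible viscoelastic fluids, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).
\bibitem{FeZZ} Z. Feng, C. Zhu and R. Zi, Blow-up criterion for the incompressible viscoelastic flows, \emph{J. Funct. Anal.} 272 (2017).
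\bibitem{HL} X. Hu and F. Lin, Global solutions of two-dimensional incompressible viscoelastic flows with discontinuous initial data, \emph{Comm. Pure Appl. Math.} 69 (2016); arXiv:1312.6749.
\bibitem{JJ} F. Jiang and S. Jiang, Strong solutions of the equations for viscoelastic fluids in some classes of large data, arXiv:2009.06225.
\bibitem{John} F. John, Rotation and strain, \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{Lei} Z. Lei, On 2D viscoelasticity with small strain, \emph{Arch. Ration. Mech. Anal.} 198 (2010); arXiv:0904.1345.
\bibitem{Lei2} Z. Lei, Rotation-strain decomposition for the incompressible viscoelasticity in two dimensions, arXiv:1204.5763.
\bibitem{LeLZ} Z. Lei, C. Liu and Y. Zhou, Global solutions for incompressible viscoelastic fluids, \emph{Arch. Ration. Mech. Anal.} 188 (2008).
\bibitem{LZ} Z. Lei and Y. Zhou, Global existence of classical solutions for the two-dimensional Oldroyd model via the incompressible limit, \emph{SIAM J. Math. Anal.} 37 (2005).
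\bibitem{LLZ} F. Lin, C. Liu and P. Zhang, On hydrodynamics of viscoelastic fluids, \emph{Comm. Pure Appl. Math.} 58 (2005).
\bibitem{Q} J. Qian, Well-posedness in critical spaces for incompressible viscoelastic fluid system, \emph{Nonlinear Anal.} 72 (2010).
\bibitem{WXYY} Y. Wang, Z. Xin, J. Yang and Y. Yuan, Global well-posedness of incompressible viscoelastic flows with large velocity oscillations, arXiv:2611.38907.
\bibitem{ZF} T. Zhang and D. Fang, Global well-posedness for the incompressible viscoelastic fluids in the critical $L^p$ framework, arXiv:1101.5864.
\end{thebibliography}

\end{document}
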